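# Real interpolation of weighted Sobolev spaces characterizes John and inner uniform domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d$ be the distance to the boundary of a bounded domain. Acosta, Drelichman and Durán identified the real interpolation spaces between $L^p(d^{\alpha p})$ and the Sobolev space with gradient weight $d^{\beta p}$ as restricted fractional Sobolev spaces when $\beta=\alpha+1$. We treat all $\alpha,\beta\ge0$. The identity holds on every bounded domain exactly when $\beta\ge\alpha+1$. For the other weights it holds on inner uniform domains, and on John domains outside a sharp interval of smoothness exponents. We also prove converses, with no separation hypothesis. For example, without weights and for fixed $p>n$, the identity holds for all $s\in(0,1)$ if and only if the domain is inner uniform. It holds for all small $s$ if and only if the domain is John.

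## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix $1\le p<\infty$ and $\alpha,\beta\ge0$. Let $X_0$ and $X_1$ be the spaces of real functions on $\Omega$ with norms
$$\|f\|_{X_0}=\|d^\alpha f\|_{L^p},\qquad \|f\|_{X_1}=\|d^\alpha f\|_{L^p}+\|d^\beta\nabla f\|_{L^p}.$$
For $0<s<1$ put $X_s=(X_0,X_1)_{s,p}$. Let $\widetilde W_s$ be the space with norm $\|f\|_{X_0}+[f]_s$, where
$$[f]_s^p=\int_\Omega\int_{|x-y|<d(x)/2}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\;d(x)^{((1-s)\alpha+s\beta)p}\,dx .$$
We study the set
$$\mathcal S=\{s\in(0,1):X_s=\widetilde W_s\}.$$
By the closed graph theorem, the two norms are equivalent whenever $s\in\mathcal S$.

### Known results

- Acosta, Drelichman and Durán [1] proved that $\mathcal S=(0,1)$ on every bounded domain if $\beta=\alpha+1$. Drelichman [3] added an $A_1$ factor to the weights when $p=1$, still with $\beta=\alpha+1$. We do not consider such factors.
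- For $\alpha=\beta=0$, the identity is classical on Lipschitz domains, where $[f]_s$ is comparable to the Gagliardo seminorm [5]. For uniform domains one has the extension theorem [9] and the seminorm comparison [14]. Drelichman and Durán [4] proved $X_s\subset\widetilde W_s$ on every bounded domain. They proved equality, for all $s$ and $p$, on *admissible* domains. These carry, at every small scale, a partition of unity subordinate to John domains of that size.

I know of no earlier result deducing geometric properties of $\Omega$ from the identity. The related theorems that deduce the John condition from Sobolev or weighted Poincaré inequalities [2, 8] assume a separation property.

### New results

The domain $\Omega$ is *John* if there are $x_0\in\Omega$ and $c_0\in(0,1]$ such that every $x\in\Omega$ is joined to $x_0$ by a curve $\sigma_x$, parametrized by arclength from $x$, with $d(\sigma_x(\ell))\ge c_0\ell$.

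Let $\rho(x,y)$ be the infimum of the lengths of curves joining $x$ and $y$ in $\Omega$. The domain is *inner uniform* if, for some $A$, any $x,y$ are joined by a curve $\sigma$ of length $L\le A\rho(x,y)$ with $d(\sigma(\ell))\ge\min\{\ell,L-\ell\}/A$. Bounded inner uniform domains are John. Uniform domains and simply connected planar John domains are inner uniform; see [15].

Call $\kappa\ge0$ a *decay exponent* if
$$|\{y\in\Omega\cap B(x,r):d(y)\le t\}|\le C(t/r)^\kappa r^n\qquad(x\in\mathbb R^n,\ 0<t\le r).\tag{1.1}$$
Let $\kappa(\Omega)$ be the supremum of the decay exponents. Then $\kappa(\Omega)\ge n-\dim_A\partial\Omega$, where $\dim_A$ is Assouad dimension. The boundary of a John domain is porous, and porous sets have Assouad dimension less than $n$ [13]. So $\kappa(\Omega)>0$ for John domains. Put
$$\gamma=1+\alpha-\beta .$$

**Theorem 1.** *If $\beta\ge\alpha+1$, then $\mathcal S=(0,1)$ for every bounded domain. If $\beta<\alpha+1$, then $\mathcal S=\emptyset$ for the cusp $\{(x_1,x'):0<x_1<1,\ |x'|<x_1^2\}$.*

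**Theorem 2.** *Let $\beta<\alpha+1$.*

*(a) If $\Omega$ is inner uniform, then $\mathcal S=(0,1)$.*

*(b) If $\Omega$ is John, then $\mathcal S$ contains every $s\in(0,1)$ with*
$$s\gamma\notin\big[\alpha+\kappa(\Omega)/p,\ \alpha+n/p\big].$$

*(c) There is a John domain $\Omega_*$ with $\kappa(\Omega_*)=1$, independent of $p,\alpha,\beta$, for which $\mathcal S$ contains no other $s$.*

In particular, on the John domain $\Omega_*$ the unweighted identity fails exactly when $1\le sp\le n$. Our main results are the following converses.

**Theorem 3.** *Let $\beta<\alpha+1$. A bounded domain is John if and only if the embedding $X_1\subset X_0$ is compact and $\mathcal S$ contains arbitrarily small numbers.*

**Theorem 4.** *Let $(1-\beta)p>n$, and let $\Omega$ be any bounded domain.*

*(a) $\Omega$ is John if and only if $\mathcal S$ contains arbitrarily small numbers.*

*(b) $\Omega$ is inner uniform if and only if $\mathcal S=(0,1)$.*

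Theorems 2(a) and 4(b) identify the exact class of domains for which the conclusion of [4] holds.

**Corollary.** *A bounded domain satisfies $(L^p(\Omega),W^{1,p}(\Omega))_{s,p}=\widetilde W^{s,p}(\Omega)$ for all $0<s<1$ and $1\le p<\infty$ if and only if it is inner uniform. Here $\widetilde W^{s,p}(\Omega)$ is $\widetilde W_s$ with $\alpha=\beta=0$.*

For $\alpha=\beta=0$ and each $p<n$, §7.3 gives a domain with $\mathcal S=(0,1)$ that is not John. So compactness cannot be omitted from Theorem 3, and Theorem 4 needs a restriction on $p$. We do not decide whether Theorem 4 holds when $(1-\beta)p=n$.

## 2. Reduction to a first order inequality

Put $\nu=\alpha+n/p$ and $d\mu=d^{\alpha p}dx$. Write $\|f\|$ for the norm of $X_0=L^p(\mu)$, and $\|f\|_A=\|f1_A\|$. For $\theta\in\mathbb R$ set
$$E_\theta(f;A)=\|d^{1-\theta}\nabla f\|_A,\qquad E_\theta(f)=E_\theta(f;\Omega),\qquad E=E_\gamma .$$
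Let $Y_\theta\subset W^{1,p}_{\rm loc}(\Omega)$ be the Banach space with norm $\|f\|+E_\theta(f)$. Thus $E(f)=\|d^\beta\nabla f\|_{L^p}$ and $X_1=Y_\gamma$. Norms labelled $L^p$ and averages $f_B$ are unweighted. Sets such as $\{d\le t\}$ are subsets of $\Omega$. Constants may depend on $\Omega$ and on the exponents.

We localize to Whitney balls, as is usual for distance weights (compare [12]). Choose balls $B_i=B(x_i,r_i)$ with $r_i=d(x_i)/100$ such that the $\frac12B_i$ cover $\Omega$ and the $B_i^*=60B_i$ have bounded overlap. Let $\phi_i\in C_c^\infty(B_i)$ be a nonnegative partition of unity with $|\nabla\phi_i|\le C/r_i$, and put $Sf=\sum_if_{B_i}\phi_i$. Since $\sum\nabla\phi_i=0$,
$$|f-Sf|+d\,|\nabla Sf|\le C\sum_i|f-f_{B_i}|1_{B_i}.\tag{2.1}$$
Hence $\|Sf\|+E_0(Sf)\le C\|f\|$. By the Poincaré inequality, also $E(Sf)\le CE(f)$.

Let $K(\tau,f)=\inf_{h\in X_1}(\|f-h\|+\tau E(h))$. For $\tau\le1$ the Peetre functional of $(X_0,X_1)$ lies between $K$ and $2K+\tau\|f\|$. Both functionals are always at most $\|f\|$. So
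$$\|f\|_{X_s}^p\approx\|f\|^p+\int_0^\infty\tau^{-sp}K(\tau,f)^p\,\frac{d\tau}\tau .\tag{2.2}$$

For a ball $B$ of radius $r$, let $|f|_{s,B}$ be the Gagliardo seminorm on $B$, and put
$$k_B(\lambda,g)=\inf_h\big\{\|g-h\|_{L^p(B)}+\lambda\|h\|_{L^p(B)}+\lambda r\|\nabla h\|_{L^p(B)}\big\}.$$
We use the classical identity $(L^p(B),W^{1,p}(B))_{s,p}=W^{s,p}(B)$ and the Poincaré inequalities in their scale invariant forms, which also hold for cubes:
$$\int_0^\infty\lambda^{-sp}k_B(\lambda,f-f_B)^p\frac{d\lambda}\lambda\approx r^{sp}|f|_{s,B}^p,\qquad
\|f-f_B\|_{L^p(B)}\lesssim r^s|f|_{s,B}\lesssim r\|\nabla f\|_{L^p(B)}.\tag{2.3}$$

**Proposition 2.1.** *Both $X_s$ and $Y_{s\gamma}$ embed in $\widetilde W_s$. The maps $S:\widetilde W_s\to Y_{s\gamma}$ and $I-S:\widetilde W_s\to X_s$ are bounded. Consequently $s\in\mathcal S$ if and only if $Y_{s\gamma}\subset X_s$.*

*Proof.* For $x\in B_i$ we have $B_i\subset B(x,d(x)/2)\subset B_i^*$. Therefore
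$$\sum_ir_i^{(\alpha+s-s\gamma)p}|f|^p_{s,B_i}\lesssim[f]_s^p\lesssim\sum_ir_i^{(\alpha+s-s\gamma)p}|f|^p_{s,B_i^*}.\tag{2.4}$$
With (2.1) and (2.3), this gives $E_{s\gamma}(Sf)\lesssim[f]_s\lesssim E_{s\gamma}(f)$.

If $f=g+h$, write $f-f_B=(g-g_B)+(h-h_B)$ on each $B=B_i^*$. The Poincaré inequality gives
$$\sum_ir_i^{\alpha p}k_{B_i^*}(\tau r_i^{-\gamma},f-f_{B_i^*})^p\lesssim K(\tau,f)^p .$$
Next, let $h_i$ be optimal within a factor $2$ for $k_{B_i}(\tau r_i^{-\gamma},f-f_{B_i})$. Testing with $h=\sum\phi_ih_i$ gives
$$K(\tau,f-Sf)^p\lesssim\sum_ir_i^{\alpha p}k_{B_i}(\tau r_i^{-\gamma},f-f_{B_i})^p .$$
Integrate both inequalities against $\tau^{-sp}d\tau/\tau$ and use (2.2)–(2.4). We obtain $[f]_s\lesssim\|f\|_{X_s}$ and $\|f-Sf\|_{X_s}\lesssim\|f\|+[f]_s$. ∎

*Proof of the first part of Theorem 1.* If $\gamma\le0$, then $E(Sf)\lesssim E_0(Sf)\lesssim\|f\|$. So $Sf\in X_1\subset X_s$, and $f=Sf+(f-Sf)\in X_s$ for every $f\in\widetilde W_s$. ∎

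**From now on $\gamma>0$.** Put
$$\mathcal K(t,f)=K(t^\gamma,f)=\inf_{h\in X_1}\big(\|f-h\|+t^\gamma E(h)\big).$$
Call $\theta\in(0,\gamma)$ *good* if
$$\int_0^\infty t^{-\theta p}\mathcal K(t,f)^p\,\frac{dt}t\le C\|f\|_{Y_\theta}^p\qquad(f\in Y_\theta).\tag{G}$$
By Proposition 2.1, $s\in\mathcal S$ if and only if $s\gamma$ is good.

We call the numbers $t_k=2^{-k}$, $k\ge0$, *dyadic*. Since $\mathcal K$ is nondecreasing in $t$ and at most $\|f\|$, the integral in (G) may be replaced by $\sum_k t_k^{-\theta p}\mathcal K(t_k,f)^p$. A good $\theta$ also satisfies
$$\mathcal K(t,f)\le Ct^\theta\|f\|_{Y_\theta}\qquad(t>0).\tag{2.5}$$
We often use the trivial bound
$$E_\theta(f;\{d\le t\})\le t^{\gamma-\theta}E(f)\qquad(\theta<\gamma)\tag{2.6}$$
and the cutoffs
$$\eta_t=\min\{1,(2d/t-1)_+\},\qquad\psi_{x,r}=\min\{1,(2-|\cdot-x|/r)_+\}.$$
Thus $\eta_t=0$ on $\{d\le t/2\}$ and $\eta_t=1$ on $\{d\ge t\}$.

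In §§3–6 we dilate so that $\max d=1$, and fix $x_0$ with $d(x_0)=1$. If $\Omega$ is John, we may take $x_0$ as its centre, after changing $c_0$.

## 3. Sufficient conditions

### 3.1. Geometry

**Lemma 3.1.** *In any domain, two points in the same component of $B(x,Lr)\cap\{d>\varepsilon r\}$ are joined by a curve of length at most $C(n,L,\varepsilon)r$ on which $d\ge\varepsilon r/2$.*

*Proof.* A maximal $\varepsilon r/4$-separated subset of the component has at most $C(n,L,\varepsilon)$ points. The balls of radius $\varepsilon r/4$ about them cover the component. By connectedness, the two points are linked by a chain of distinct such balls, each meeting the next. Join the points through the centres by segments. ∎

Let $\Omega$ be John, and fix the curves $\sigma_x$. For $0<t\le1$ let $x^t$ be the first point of $\sigma_x$ at which $d\ge t$. Thus $x^t=x$ if $d(x)\ge t$, and $d(x^t)=t$ otherwise. We have:
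$$\text{the arc from $x$ to $x^t$ has length at most }t/c_0,\qquad d\ge c_0t/2\text{ on $\sigma_x$ after }x^t.\tag{3.1}$$
For the second statement, note that $d\ge\max\{t-\ell,c_0\ell\}$ at arclength $\ell$ after $x^t$.

**Lemma 3.2.** *A John domain is inner uniform if and only if it has the following property.*

**(L)** *For each $M\ge1$ there is $M'$ such that, whenever $r$ is dyadic, $d(x),d(y)\ge r$ and $\rho(x,y)\le Mr$, the points $x,y$ are joined by a curve of length at most $M'r$ on which $d\ge r/M'$.*

*Proof.* On an inner uniform curve joining such points, $d\ge\max\{r-m,m/A\}\ge r/(1+A)$, where $m$ is the arclength to the nearer end. This gives (L).

Conversely, assume (L) and let $x\ne y$. Since $\rho\le2/c_0$, there is a dyadic $r\approx\rho(x,y)$. Then $\rho(x^r,y^r)\le Cr$. Follow $\sigma_x$ to $x^r$, then the curve given by (L) to $y^r$, then $\sigma_y$ backwards. This curve has length at most $Cr$ and satisfies the inner uniformity condition. ∎

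When $d(z)\ge t$, write $\langle f\rangle_{z,t}=f_{B(z,t/2)}$. Suppose $a,a'$ are joined by a curve of length at most $Mt$ on which $d\ge t/M$, where $M\geq 1$. Let $t',t''\in[t/2,t]$ with $d(a)\ge t'$ and $d(a')\ge t''$. The Poincaré inequality on a chain of boundedly many balls gives, in any domain,
$$|\langle f\rangle_{a,t'}-\langle f\rangle_{a',t''}|\le C_M\,t^{1-n/p}\|\nabla f\|_{L^p(B(a,2Mt)\cap\{d\ge t/(4M)\})}.\tag{3.2}$$

### 3.2. Proof of Theorem 2(a) and (b)

Let $\Omega$ be John, $0<\theta<\gamma$ and $f\in Y_\theta$. For a large constant $\Lambda$ depending only on $\Omega$, put
$$L_j=\{t_{j+1}<d\le t_j\},\qquad A_j=\{t_j/\Lambda\le d\le\Lambda t_j\},$$
$$D_j=t_j^{1+\alpha}\|\nabla f\|_{L^p(A_j)},\qquad G_j(x)=t_j^{1-n/p}\|\nabla f\|_{L^p(A_j\cap B(x,\Lambda t_j))}.$$
Then $\sum_j(t_j^{-\theta}D_j)^p\approx E_\theta(f)^p$.

Let $R(x)=|f(x)-\langle f\rangle_{x,d(x)}|$. The usual Riesz potential bound
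$$R(x)\le C\int_{B(x,d(x)/2)}|\nabla f(y)|\,|x-y|^{1-n}dy$$
and Young's inequality give $\|R\|_{L_m}\lesssim D_m$. By (3.1) and (3.2),
$$|f(x)-\langle f\rangle_{x^{t_k},t_k}|\le R(x)+C\sum_{j=k}^mG_j(x)\qquad(x\in L_m,\ 0\le k\le m).\tag{3.3}$$
For any decay exponent $\kappa$, Fubini's theorem and (1.1) give
$$\|G_j\|_{\{d\le t_m\}}\lesssim2^{-(m-j)(\alpha+\kappa/p)}D_j\qquad(j\le m).\tag{3.4}$$

**Case 1: $\theta<\alpha+\kappa(\Omega)/p$.** Choose a decay exponent $\kappa$ with $\theta<a:=\alpha+\kappa/p$. Use (3.3) with $k=0$, noting that $|\langle f\rangle_{x^1,1}|\lesssim\|f\|$. We get
$$\|f\|_{L_m}\lesssim t_m^a\|f\|+\sum_{j\le m}2^{-(m-j)a}D_j .$$
Young's inequality for sequences yields the Hardy inequality
$$\sum_m\big(t_m^{-\theta}\|f\|_{L_m}\big)^p\lesssim\|f\|_{Y_\theta}^p,\tag{3.5}$$
a variant of the weighted Poincaré inequalities in [11]. Testing with $h=\eta_{t_k}f$ gives
$$\mathcal K(t_k,f)\lesssim\sum_{m\ge k}\|f\|_{L_m}+\sum_{j\le k}2^{-(k-j)\gamma}D_j.$$
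Since $0<\theta<\gamma$, Young's inequality now gives (G).

**A construction for the other cases.** We use a partition of unity in the inner metric; compare [4, 6, 7]. Fix $t=t_k$ and put $b=1+1/c_0$. Let $N$ be a maximal $t/2$-separated subset of $\{d=t\}$. For $a\in N$ put $\zeta_a=(2-\rho(\cdot,a)/(bt))_+$. These functions have bounded overlap and satisfy $|\nabla\zeta_a|\le1/t$. By (3.1), $\sum\zeta_a\ge1$ on $\{d\le t\}$. Define, near that set and on $\Omega$ respectively,
$$g=\frac{\sum_a\langle f\rangle_{a,t}\,\zeta_a}{\sum_a\zeta_a},\qquad h=\eta_tf+(1-\eta_t)g .$$

For $d(x)\le t$, let $O(x)$ be the supremum of $|\langle f\rangle_{a,t}-\langle f\rangle_{a',t}|$ over all $a,a'\in\{d=t\}$ with $\rho(x,a),\rho(x,a')<2bt$. Almost everywhere on $\{d\le t\}$,
$$|g(x)-\langle f\rangle_{x^t,t}|+t|\nabla g(x)|\lesssim O(x).$$
By (3.3), and (3.4) with $m=j$,
$$\|f-g\|_{\{d\le t\}}\lesssim\sum_{j\ge k}D_j+t^\alpha\|O\|_{L^p(\{d\le t\})}.$$
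Since $\beta\ge0$, we also have $t^\gamma E(g;\{d\le t\})\lesssim t^\alpha\|O\|_{L^p(\{d\le t\})}$. The product rule therefore gives
$$\mathcal K(t_k,f)\lesssim\sum_{j\ge k}D_j+\sum_{j\le k}2^{-(k-j)\gamma}D_j+t^\alpha\|O\|_{L^p(\{d\le t\})}.\tag{3.6}$$
By Young's inequality, the first two terms satisfy the bound required for (G). It remains to treat the third.

**Case 2: $\Omega$ is inner uniform.** By (L) and (3.2), $O\lesssim G_k$. The last term of (3.6) is thus at most $CD_k$, and (G) follows.

**Case 3: $\theta>\nu$.** Then $\gamma>\nu$, so $p>n$. We take $f$ continuous, and Morrey's inequality gives $R\lesssim G_m$ on $L_m$. For $d(x)\le t$ put
$$W(x)=\sum_{j\ge k}t_j^{1-n/p}\|\nabla f\|_{L^p(A_j\cap B(x,2\Lambda t))}.$$
Let $a,a'$ be as in the definition of $O(x)$, and join them by a curve $\Gamma\subset\Omega\cap B(x,2bt)$. Every $z\in\Gamma$ satisfies
$$|f(z)-\langle f\rangle_{z^t,t}|\lesssim W(x).$$
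This follows from (3.3) if $d(z)\le t$, and from Morrey's inequality otherwise.

The points $z^t$ lie in $B(x,3bt)$, so they fall into boundedly many groups of diameter at most $t/2$. Within a group, the averages $\langle f\rangle_{z^t,t}$ differ by at most $CW(x)$, by (3.2) applied to a segment. Hence the interval $f(\Gamma)$ is covered by boundedly many intervals of length $CW(x)$. It follows that $O(x)\lesssim W(x)$. By Fubini's theorem,
$$t^\alpha\|O\|_{L^p(\{d\le t\})}\lesssim\sum_{j\ge k}2^{(j-k)\nu}D_j .$$
Since $\theta>\nu$, Young's inequality gives (G). ∎

## 4. Proof of Theorem 3

If $\Omega$ is John, then all small $\theta$ are good, because $\kappa(\Omega)>0$. For such $\theta$, (3.5) gives $\|f\|_{\{d\le t\}}\lesssim t^\theta\|f\|_{X_1}$. With Rellich's theorem on interior subsets, this shows that $X_1\subset X_0$ is compact.

For the converse, **assume in this section that $X_1\subset X_0$ is compact.** The key step is a capacity estimate, obtained by repeatedly applying (2.5) and truncating.

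**Lemma 4.1.** *Let $\theta$ be good. There are $t_*,C>0$ with the following property. If $t\le t_*$, $u\in Y_\theta$, $0\le u\le1$ and $u=0$ on $\{d\ge t\}$, then*
$$\min\{\mu(\{u=1\})^{1/p},\,t^\nu\}\le Ct^\theta E_\theta(u).$$

*Proof.* By (2.5), for each $T>0$ the unit ball of $Y_\theta$ lies within $X_0$-distance $CT^\theta$ of a bounded subset of $X_1$. So it is precompact in $X_0$. We can therefore choose $t_*$ with $\|u\|_{\{d<3t_*\}}\le\frac12\|u\|_{Y_\theta}$ for all $u\in Y_\theta$.

Fix $t\le t_*$ and let $V=\bigcup\{B_i:d(x_i)\ge2t\}$, so that $\{d\ge3t\}\subset V\subset\{d\ge t\}$. We prove the estimate on the larger class
$$\mathcal A=\{u\in Y_\theta:\ 0\le u\le1,\ u=0\text{ on }V\}.$$
Put $q(u)=t^\theta E_\theta(u)$ and $m(u)=\mu(\{u=1\})^{1/p}$. By the choice of $t_*$,
$$m(u)\le\|u\|\le t^{-\theta}q(u)\qquad(u\in\mathcal A).\tag{4.1}$$

Let $u\in\mathcal A$, $q=q(u)$ and $N\ge1$. By (4.1), and (2.5) at scale $Nt$, there is $h\in X_1$ with
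$$\|u-h\|\le CN^\theta q,\qquad t^\gamma E(h)\le CN^{\theta-\gamma}q .$$
Suppose $B_j$ meets $V$. Then $r_j\gtrsim t$, so $|(h-u)_{B_j}|\le CN^\theta t^{-\nu}q$. If $d(x_j)\ge2t$, then $u_{B_j}=0$. Otherwise $r_j\approx t$, and $B_j^*$ contains a ball of comparable radius on which $u=0$. In that case the Poincaré inequality gives $|u_{B_j}|\le Ct^{-\nu}q$. Hence
$$|Sh|\le CN^\theta t^{-\nu}q\quad\text{on }V.$$

Let $u'=\min\{1,(2Sh-\frac12)_+\}$. If $q\le\varepsilon t^\nu$ with $\varepsilon=\varepsilon(N)$ small, then $|Sh|\le\frac14$ on $V$, so $u'\in\mathcal A$. By (2.6),
$$q(u')\le Ct^\gamma E(Sh)\le CN^{\theta-\gamma}q.$$
Fix $N$ so that $q(u')\le q/2$. The set $\{u=1\}\setminus\{u'=1\}$ lies in $\{d<3t\}$, and $|u-Sh|\ge\frac14$ on it. By (2.1), $\|h-Sh\|_{\{d<3t\}}\lesssim t^\gamma E(h)$. Hence
$$m(u)\le m(u')+4\|u-Sh\|_{\{d<3t\}}\le m(u')+C'q .$$

Since $q(u')\le\varepsilon t^\nu$, this step can be repeated indefinitely. The $k$-th iterate satisfies $q(u^{(k)})\le2^{-k}q$, so $m(u^{(k)})\to0$ by (4.1). Summing gives $m(u)\le2C'q$. If instead $q>\varepsilon t^\nu$, the assertion is trivial. ∎

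**Lemma 4.2.** *If some $\theta$ is good, then $\alpha+\kappa(\Omega)/p>0$.*

*Proof.* We may assume $\alpha=0$, so that $\theta<\gamma\le1$. Let $M\ge1$, $Mt\le r\le t_*$ and $x\in\mathbb R^n$. Apply Lemma 4.1 at scale $Mt$ to $u=(1-\eta_t)\psi_{x,Mt}$. Since $|\{u=1\}|\lesssim(Mt)^n$, we get
$$\begin{aligned}|B(x,Mt)\cap\{d\le t/2\}|\le{}&CM^{(\theta-1)p}|B(x,2Mt)\cap\{d\le t\}|\\&+CM^{\theta p}|B(x,2Mt)\cap\{t/2<d\le t\}|.\end{aligned}$$
Fix $z\in\mathbb R^n$, multiply by $e^{-|x-z|/r}$, and integrate in $x$. This weight is comparable to a constant on each ball of radius $2Mt$. So $w(t)=\int_{\{d\le t\}}e^{-|y-z|/r}dy$ satisfies
$$w(t/2)\le CM^{(\theta-1)p}w(t)+CM^{\theta p}\big(w(t)-w(t/2)\big),$$
with $C$ independent of $M$.

Fix $M$ so that the first coefficient is at most $\frac12$. Rearranging, as in the hole-filling method, gives $w(t/2)\le2^{-\kappa}w(t)$ for $t\le r/M$, where $\kappa\in(0,1]$ does not depend on $z$ or $r$. Since $w\lesssim r^n$, iteration proves (1.1) for $r\le t_*$. For larger $r$, cover $\Omega$ by finitely many balls of radius $t_*$. ∎

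Together with Lemma 4.2, the next statement completes the proof of Theorem 3.

**Proposition 4.3.** *If some $\theta<\min\{1,\alpha+\kappa(\Omega)/p\}$ is good, then $\Omega$ is John.*

*Proof.* Choose a decay exponent $\kappa$ with $\theta<a:=\alpha+\kappa/p$. We claim that there are $M\ge1$ and $\delta\in(0,1)$ with the following property. Whenever $t=d(x)\le t_*/(2M)$, the component $U$ of $B(x,2Mt)\cap\{d>\delta t/4\}$ containing $x$ has a point where $d=2t$.

Suppose that $d<2t$ on $U$, and put $m(R)=t^{-\nu}\mu(U\cap B(x,Rt))^{1/p}$. Since $B(x,t/2)\subset U$,
$$c\le m(R)\le CR^{n/p}\qquad(R\ge1).\tag{4.2}$$
For $1\le R<M$, the function $u=1_U\eta_{\delta t}\psi_{x,Rt}$ is Lipschitz and vanishes on $\{d\ge2t\}$. Also $\mu(\{u=1\})^{1/p}\lesssim(Rt)^\nu$. So Lemma 4.1 at scale $2Rt$ gives $\mu(\{u=1\})^{1/p}\le C(Rt)^\theta E_\theta(u)$. By (1.1),
$$\mu\big(B(x,2Mt)\cap\{d\le\delta t\}\big)^{1/p}\le C_M\delta^at^\nu .$$
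Since $\theta<1$, we have $d^{1-\theta}\le(2t)^{1-\theta}$ on $U$. Differentiating the two cutoffs therefore gives
$$m(R)\le C_1R^{\theta-1}m(2R)+C_M\delta^{a-\theta}.$$
Here $C_1$ and the constants in (4.2) do not depend on $M$ or $\delta$.

Choose $R_0\ge1$ with $2C_1R_0^{\theta-1}\le2^{-n-1}$, and let $M=2^JR_0$. Then choose $\delta$ with $C_M\delta^{a-\theta}\le c/2$. It follows that $m(2R)\ge2^{n+1}m(R)$ for $R_0\le R<M$. For a large fixed $J$ this contradicts (4.2). The claim is proved.

By Lemma 3.1, each such $x$ is joined to a point where $d=2t$ by a curve of length at most $Ct$ on which $d\ge t/C$. Repeat until the compact set $\{d\ge t_*/(2M)\}$ is reached. The points of that set are joined to $x_0$ by curves of bounded length within a fixed compact subset of $\Omega$. Since the scales increase geometrically, the concatenation is a John curve with a uniform constant. ∎

## 5. Proof of Theorem 4(a)

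The hypothesis $(1-\beta)p>n$ says exactly that $\gamma>\nu$. It implies $p>n$, so functions in $X_1$ are continuous. By Theorem 3, it suffices to prove the following.

**Proposition 5.1.** *If $\gamma>\nu$ and some $\theta$ is good, then $X_1$ embeds in $L^\infty(\Omega)$. Hence $X_1\subset X_0$ is compact.*

*Proof.* The second statement follows from the first and Rellich's theorem, because $\mu(\{d<t\})\to0$ as $t\to0$.

Put $N_t(h)=\|h\|+t^\gamma E(h)$. We first note that
$$|h(x)|\le C_0t^{-\nu}N_t(h)\qquad(0<t\le d(x)).\tag{5.1}$$
Indeed, let $\ell=t^\gamma d(x)^{1-\gamma}\le d(x)$. Morrey's inequality on $B(x,\ell/2)$ gives $|h(x)|\lesssim\ell^{-n/p}d(x)^{-\alpha}N_t(h)$. Since $\gamma n/p\le\nu$, we have $\ell^{n/p}d(x)^\alpha\ge t^\nu$.

Let $\Gamma\subset\Omega$ be a compact connected set containing $x_0$. Put
$$V(t)=\inf\{N_t(h):h\in X_1,\ \max_\Gamma|h|\ge1\}.$$
This function is nondecreasing, and it is positive by (5.1). We show that there are $\varepsilon>0$ and a dyadic $T$, both independent of $\Gamma$, such that $V(t)\ge\varepsilon t^\nu$ for all dyadic $t\le T$. The case $t=T$ then gives the embedding, since every point of $\Omega$ lies in some $\Gamma$.

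Take $\varepsilon$ so small that $\delta=(4C_0\varepsilon)^{1/\nu}\le1$. By (5.1), the desired bound holds for $t\le\min_\Gamma d$. Suppose it fails, and let $t\le T$ be the smallest dyadic number with $V:=V(t)<\varepsilon t^\nu$. Then
$$V(\tau t)\ge\tau^\nu V\qquad\text{for dyadic }\tau<1.\tag{5.2}$$

Choose $v$ with $\max_\Gamma|v|\ge1$ and $N_t(v)\le2V$. By (5.1) at scale $\delta t$, we have $|v|\le\frac12$ on $\{d\ge\delta t\}$. So $u=\min\{1,(2|v|-1)_+\}$ vanishes on that set, and in particular at $x_0$. It takes the value $1$ somewhere on $\Gamma$, and $N_t(u)\le4V$. By (2.6), $t^\theta\|u\|_{Y_\theta}\le4V(t^\theta+\delta^{\gamma-\theta})$. Hence (2.5) provides $h\in X_1$ with
$$\|u-h\|+t^\gamma E(h)\le\lambda V,\qquad\lambda=C(T^\theta+\delta^{\gamma-\theta}).$$
By the choice of $T$ and $\varepsilon$, we can make $\lambda\le1$ as small as we wish.

We have $N_{\tau t}(u-h)\le(\lambda+5\tau^\gamma)V$. So (5.2) gives
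$$\max_\Gamma|u-h|\le\lambda\tau^{-\nu}+5\tau^{\gamma-\nu}\le\tfrac14,$$
if first $\tau$ and then $\lambda$ is small enough. Since $\Gamma$ is connected, $h(\Gamma)\supset[\frac14,\frac34]$. Also $\|h\|\le5V$.

Divide $[\frac14,\frac34]$ into $J$ equal intervals, and let $\Phi_i$ be the tent function of height $1$ on the $i$-th. The functions $h_i=\Phi_i\circ h$ satisfy
$$\max_\Gamma h_i=1,\qquad E(h_i)\le4JE(h),\qquad\sum_i\|h_i\|^p\le\|4h\|^p.$$
So for some $i$,
$$V\le N_t(h_i)\le(20J^{-1/p}+4J\lambda)V .$$
Taking $J$ large and then $\lambda$ small gives a contradiction. None of these choices depends on $\Gamma$. ∎

## 6. Proof of Theorem 4(b)

One direction is Theorem 2(a). For the other, assume that $\gamma>\nu$ and that every $\theta\in(0,\gamma)$ is good. Then $\Omega$ is John by Theorem 4(a). Suppose that (L) fails for some $M$.

We construct functions that jump across a nearly closed wall, and show that (G) fails at the critical decay rate of their $K$-functionals. This is modelled on the exceptional exponent $1/2$ of Lions and Magenes [10]. All constants below are independent of the integer $J$.

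**Step 1: a jump function.** Let $J\ge1$, $L=2M+1/c_0+1$ and $\varepsilon=c_0t_J/4$. By Lemma 3.1 and the failure of (L), there are a dyadic $r$ and points $x,y$ with $d(x),d(y)\ge r$ and $\rho(x,y)\le Mr$ that lie in different components of
$$G=B(x,3Lr)\cap\{d>\varepsilon r\}.$$
We have $d(x)\le2Mr$, since otherwise the segment $[x,y]$ would lie in $G$.

Let $U$ be the component containing $x$, and put $f=1_U\psi_{x,Lr}$. On $\{d>\varepsilon r\}$ this function is locally Lipschitz with $|\nabla f|\le1/r$. On its support, $d\lesssim r$. Thus
$$E(f;\{d>\varepsilon r\})\lesssim r^{\beta-1+n/p}=r^{\nu-\gamma}.\tag{6.1}$$
Define
$$e_k=r^{-\nu}\mathcal K(rt_k,f)+t_k^\gamma\qquad(0\le k\le J).$$

**Step 2: two-sided bounds.** Let $\kappa>0$ be a decay exponent and put $a=\min\{\gamma,\alpha+\kappa/p\}>0$. We claim that
$$c\,t_k^\nu\le e_k\le Ct_k^a.\tag{6.2}$$
The upper bound follows by testing with $h=\eta_{rt_k}f$ and using (1.1) and (6.1).

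For the lower bound, join $x$ to $y$ by a curve $\Gamma\subset\Omega$ of length at most $2Mr$. Let $z\in\Gamma$. By (3.1), the balls $B(z^t,t/2)$ with $rt_J\le t\le r$ all lie in $B(x,Lr)$ and in a single component of $G$. Call $z$ white if that component is $U$, and black otherwise. On these balls, $f=1$ if $z$ is white and $f=0$ if $z$ is black. The point $x$ is white and $y$ is black. By connectedness, $\Gamma$ contains white points $z$ and black points $w$ with $|z-w|$ arbitrarily small.

Let $h\in X_1$ and $t=rt_k$. Apply (3.3) to $h$, together with Morrey's inequality. The term at scale $t_j$ is at most $Ct_j^{\gamma-\nu}E(h)$. Since $\gamma>\nu$, summation gives
$$|h(z)-\langle h\rangle_{z^t,t}|\lesssim t^{\gamma-\nu}E(h)\qquad(z\in\Omega).$$
When $d(z)>t$, Morrey's inequality alone gives this. For white $z$ and black $w$ we conclude that
$$1=\langle f\rangle_{z^t,t}-\langle f\rangle_{w^t,t}\le Ct^{-\nu}\big(\|f-h\|+t^\gamma E(h)\big)+|h(z)-h(w)| .$$
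The last term can be made arbitrarily small, as $h$ is uniformly continuous on $\Gamma$. So $\mathcal K(t,f)\ge ct^\nu$, which proves (6.2).

**Step 3: intermediate scales are controlled by the extreme ones.** We claim that for each good $\theta$ and $0\le i<j\le J$,
$$\sum_{k=i}^j(t_k^{-\theta}e_k)^p\le C_\theta\big((t_i^{-\theta}e_i)^p+(t_j^{-\theta}e_j)^p\big).\tag{6.3}$$

Choose $h_k\in X_1$ with $\|f-h_k\|+(rt_k)^\gamma E(h_k)\le r^\nu e_k$, and put $f_k=\eta_{rt_k}f+(1-\eta_{rt_k})h_k$. Then $f_k\in X_1$, and $f_k=f$ on $\{d\ge rt_k\}$. The product rule and (6.1) give
$$\|f-f_k\|+(rt_k)^\gamma E(f_k)\lesssim r^\nu e_k .$$

The function $u=f_j-f_i$ vanishes on $\{d\ge rt_i\}$ and equals $f-f_i$ on $\{d\ge rt_j\}$. As in (2.6),
$$E_\theta(u)\le(rt_i)^{\gamma-\theta}\big(E(f_i)+E(f;\{d>\varepsilon r\})\big)+(rt_j)^{\gamma-\theta}E(f_j).$$
Also $\|u\|\lesssim r^\nu(e_i+e_j)$. Since $r\le1$, it follows that
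$$\|u\|_{Y_\theta}\lesssim r^{\nu-\theta}(t_i^{-\theta}e_i+t_j^{-\theta}e_j).$$
For $i\le k\le j$, the decomposition $f=(f-f_j)+u+f_i$ gives
$$e_k\lesssim e_j+r^{-\nu}\mathcal K(rt_k,u)+2^{-(k-i)\gamma}e_i .$$
Multiply by $t_k^{-\theta}$ and take the $\ell^p$ norm over $i\le k\le j$. The outer terms give geometric sums, because $0<\theta<\gamma$. The middle term is bounded by (G) applied to $u$. This proves (6.3).

**Step 4: the critical exponent.** Let $J\to\infty$ along a diagonal subsequence. We obtain an infinite sequence $(e_k)$ that satisfies (6.2), and satisfies (6.3) for every $\theta\in(0,\gamma)$.

Define $\theta_0$ by $\limsup_ke_k^{1/k}=2^{-\theta_0}$. By (6.2), $0<a\le\theta_0\le\nu<\gamma$. So the positive numbers $b_k=(t_k^{-\theta_0}e_k)^p$ satisfy
$$\limsup_kb_k^{1/k}=1,\qquad\sum_{k=i}^jb_k\le C(b_i+b_j)\quad(i<j).$$

If $\sum b_k<\infty$, let $j\to\infty$. The tails $T_i=\sum_{k\ge i}b_k$ satisfy $T_i\le C(T_i-T_{i+1})$, so $b_k$ decays exponentially.

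If $\sum b_k=\infty$, take $i=0$. For large $j$ the partial sums satisfy $P_j\le2Cb_j=2C(P_j-P_{j-1})$. So $P_j$, and with it $b_j$, grows exponentially.

Both cases contradict $\limsup b_k^{1/k}=1$. Hence (L) holds, and $\Omega$ is inner uniform by Lemma 3.2. ∎

## 7. Examples

### 7.1. The cusp: second part of Theorem 1

Fix $M\ge1$. Let $a>0$ be small in terms of $M$, and put $\varepsilon=a^2$. On $Z=\Omega\cap\{a<x_1<a+4M\varepsilon\}$ we have $d\le2\varepsilon$. On the cylinder $Z'=Z\cap\{|x'|<\varepsilon/2\}$ we have $d\ge\varepsilon/4$. Put $m=\varepsilon^\alpha|Z'|^{1/p}$.

Let $\varphi$ be a fixed Lipschitz function supported in $[1,4]$ and equal to $1$ on $[2,3]$. Put $f(x)=\varphi((x_1-a)/(M\varepsilon))$. For $0<\theta<\gamma$ we have $\alpha+1-\theta>0$, so
$$\|f\|_{Y_\theta}\lesssim m(1+\varepsilon^{-\theta}M^{-1}).$$
The function $f$ is $0$ on the first quarter of $Z'$ and $1$ on the third. Integrating $\partial_1h$ between these quarters gives
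$$m\lesssim\|f-h\|+M\varepsilon^\gamma E(h)\qquad(h\in X_1).$$
If $\theta$ were good, (2.5) with $t=\varepsilon M^{1/\gamma}$ would give
$$1\le C\big(\varepsilon^\theta M^{\theta/\gamma}+M^{\theta/\gamma-1}\big),$$
with $C$ independent of $a$ and $M$. Letting $a\to0$ and then $M\to\infty$ gives a contradiction. ∎

### 7.2. Perforated walls: Theorem 2(c)

Identify $\mathbb R^{n-1}$ with $\{x_n=0\}$. A *pattern* is a finite union $H$ of open dyadic subcubes of $(0,1)^{n-1}$. Its *wall* is $F_H=[-4n,4n]^{n-1}\setminus H$. There are countably many patterns.

In $\mathbb R^{n-1}\cap B(0,\frac12)\setminus\{0\}$, choose disjoint closed cubes that converge to the origin, one for each pattern. Fit the corresponding wall into each cube by translation and dilation. Let $F$ be the union of these copies and the origin, and put
$$\Omega_*=B(0,2)\setminus F .$$
Let $\mathbf e$ be the $n$-th unit vector. Segments to $\pm\mathbf e$ serve as John curves from the two halves of $\Omega_*$, and these two points are joined in $\Omega_*$. So $\Omega_*$ is John. Its boundary contains a sphere and lies in the union of that sphere and a hyperplane. So $\kappa(\Omega_*)=1$.

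Suppose that some $\theta<\gamma$ with $\alpha+1/p\le\theta\le\nu$ is good. Put $\lambda=(\nu-\theta)p\in[0,n-1]$. Define families $\mathcal Q_k$ of open dyadic cubes of side $t_k$, starting from $\mathcal Q_0=\{(0,1)^{n-1}\}$. If $\#\mathcal Q_k\le2^{k\lambda}$, keep all children of each cube. Otherwise keep one child of each. Then $\#\mathcal Q_k\approx2^{k\lambda}$.

Let $H=\bigcup\mathcal Q_J$, and let $\omega$ be normalized $(n-1)$-dimensional measure on $H$. All cubes of a given generation have equal mass, and $\lambda\le n-1$. Hence, uniformly in $J$,
$$\omega(B(y,t))\le Ct^\lambda\qquad(y\in\mathbb R^n,\ t>0).\tag{7.1}$$

Translate $\Omega_*$ and magnify it by a factor $R\ge1$, so that the copy of $F_H$ becomes $F_H$ itself. This multiplies $E_\theta(f)^p$ and the left side of (G) by $R^{(\nu-\theta)p}$, and $\|f\|^p$ by $R^{\nu p}$. So (G) still holds with the same constant. In the magnified domain, $d\ge|x_n|$ on $B(0,3n)$. Also $d\le\operatorname{dist}(\cdot,H)+t_J$, since the faces of the cubes belong to the wall.

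Fix $\psi\in C_c^\infty(B(0,3n))$ equal to $1$ on $B(0,2n)$, and put
$$u=1_{\{x_n>0\}}\,\psi\,\min\{1,(\operatorname{dist}(\cdot,H)/t_J-1)_+\}.$$
This function is locally Lipschitz in the domain. The $2t_J$-neighbourhood of $H$ has volume at most $Ct_J^{n-\lambda}$. Therefore
$$\|u\|_{Y_\theta}\lesssim1+t_J^{\alpha-\theta+(n-\lambda)/p}=2 .$$

Let $t=t_k$ with $0\le k\le J-2$. For $z\in H$ we have $\langle u\rangle_{z+t\mathbf e,t}=1$ and $\langle u\rangle_{z-t\mathbf e,t}=0$. Let $h\in X_1$ be smooth in the domain; such functions are dense by the Meyers–Serrin argument. Both sequences $\langle h\rangle_{z\pm t_j\mathbf e,t_j}$ tend to $h(z)$. So (3.2), applied to vertical segments, gives
$$1\lesssim t^{-\nu}\|u-h\|_{B(z,2t)}+\sum_{j\ge k}t_j^{\gamma-\nu}E(h;B(z,5t_j)).$$
Take the $L^p(\omega)$ norm in $z$, and use Fubini's theorem and (7.1). We get
$$1\lesssim t^{-\theta}\|u-h\|+\sum_{j\ge k}t_j^{\gamma-\theta}E(h)\lesssim t^{-\theta}\big(\|u-h\|+t^\gamma E(h)\big).$$
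Thus $t_k^{-\theta}\mathcal K(t_k,u)\ge c$ for $0\le k\le J-2$. This contradicts (G) for large $J$. ∎

### 7.3. A domain with $\mathcal S=(0,1)$ that is not John

Let $\alpha=\beta=0$ and $p<n$. Place open cubes $Q_j$ of side $2^{-j}$, $j\ge0$, in a row along the $x_1$-axis. Arrange that $Q_j$ and $Q_{j+1}$ have touching faces with common centre $a_j$. Put $\varepsilon_j=2^{-jn/(n-p)}/100$ and
$$\Omega'=\bigcup_jQ_j,\qquad\Omega=\Omega'\cup\bigcup_jB(a_j,\varepsilon_j).$$
Since $2^j\varepsilon_j\to0$, the domain $\Omega$ is not John.

The disjoint sets $P_j=\Omega\cap B(a_j,4\varepsilon_j)$ are similar to the inner uniform domain $B(0,4)\setminus\{x_1=0,\ |x'|\ge1\}$. Choose cutoffs $\chi_j\in C_c^\infty(B(a_j,3\varepsilon_j))$ equal to $1$ on $B(a_j,2\varepsilon_j)$, with $|\nabla\chi_j|\lesssim1/\varepsilon_j$. Put $\chi=\sum\chi_j$. Hölder's inequality, the Sobolev–Poincaré inequality on cubes and the bound $\varepsilon_j^{n-p}\le|Q_j|$ give
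$$\sum_j\varepsilon_j^{-p}\|h\|^p_{L^p(P_j)}\lesssim\|h\|^p_{W^{1,p}(\Omega')}.\tag{7.2}$$
So multiplication by $1-\chi$ maps $W^{1,p}(\Omega')$ boundedly into $W^{1,p}(\Omega)$.

Let $f\in\widetilde W^{s,p}(\Omega)$. On a cube, the restricted seminorm controls the Gagliardo seminorm [5, (13)], with a constant independent of the size by scaling. Hence $\sum_j|f|^p_{s,Q_j}<\infty$. By (2.3), and since $\sum f_{Q_j}1_{Q_j}\in W^{1,p}(\Omega')$, we have $f\in(L^p(\Omega'),W^{1,p}(\Omega'))_{s,p}$. Interpolating the multiplication operator and (7.2) gives
$$(1-\chi)f\in X_s,\qquad\sum_j\varepsilon_j^{-sp}\|f\|^p_{L^p(P_j)}<\infty .$$

Finally, let $k_j(\tau)$ be the infimum over $h\in W^{1,p}(P_j)$ of
$$\|f-h\|_{L^p(P_j)}+\tau\varepsilon_j^{-1}\|h\|_{L^p(P_j)}+\tau\|\nabla h\|_{L^p(P_j)}.$$
Gluing near-minimizers with the $\chi_j$ gives $K(\tau,\chi f)^p\lesssim\sum_jk_j(\tau)^p$. Theorem 2(a) for the model domain and scaling give
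$$\sum_j\int_0^\infty\tau^{-sp}k_j(\tau)^p\frac{d\tau}\tau\lesssim[f]_s^p+\sum_j\varepsilon_j^{-sp}\|f\|^p_{L^p(P_j)}<\infty .$$
So $\chi f\in X_s$ as well, and $\mathcal S=(0,1)$. ∎
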